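\documentclass[12pt]{amsart}
\usepackage[a4paper, left=28mm, right=28mm, top=28mm, bottom=34mm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\so}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Shaf}{Shaf}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\disc}{disc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
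\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Uniform finiteness and N\'eron models]{Uniform finiteness and N\'eron models for bielliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hyperelliptic variety is an \'etale quotient of an abelian variety, and bielliptic surfaces are the first examples.
In the first part, we make Takamatsu's Shafarevich theorem for bielliptic surfaces quantitative. Once the scheme of multiple fibers is fixed, the number of surfaces is at most exponential in the number of bad primes. A rational point is needed only on the Albanese torsor.

In the second part, we prove that a hyperelliptic variety has a N\'eron model over any Dedekind scheme on which the order of its holonomy group is invertible. No extension of the base is required.
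We also give a necessary and sufficient condition for the potential existence of a N\'eron model, in every dimension and every residue characteristic. It shows that potential existence implies existence, and that both can fail for bielliptic surfaces in residue characteristics $2$ and $3$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Faltings, abelian varieties of a given dimension over a finitely generated field of characteristic zero, with prescribed places of bad reduction, are finite in number (\cite[VI]{FW}).
Statements of this kind for other classes of varieties go by the name of the Shafarevich conjecture.
Takamatsu proved the conjecture for bielliptic surfaces with a rational point, and showed that it is false for arbitrary bielliptic surfaces (\cite[Theorem 1.1, Proposition 2.16]{Tak}).
His theorem does not estimate the number of surfaces.

The first part of this paper (Section \ref{sec:shaf}) gives such an estimate.
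Over an algebraically closed field of characteristic zero, a bielliptic surface $X$ is a quotient $(A\times B)/H$. Here $A$ and $B$ are elliptic curves, and $H\subset A$ is a finite subgroup acting faithfully on $B$ with $B/H\simeq\mathbb{P}^1$.
The \emph{type} of $X$ is the group $H$, which is one of
\[
\Z/2,\quad (\Z/2)^2,\quad \Z/3,\quad (\Z/3)^2,\quad \Z/4,\quad \Z/4\times\Z/2,\quad \Z/6 .
\]
If $X$ is defined over a field $F$, the multiple fibers of $X_{\overline F}\to B/H$ are indexed by an \'etale $F$-scheme $D(X)$ of degree $3$ or $4$.

\begin{theorem}\label{thm:shaf}
Let $R$ be a normal domain of finite type over $\Z$ whose fraction field $F$ has characteristic zero.
For a finite set $S$ of height $1$ primes of $R$, put
\[
\Shaf(S):=
\left\{X \left|
\begin{array}{l}
X\colon \textup{bielliptic surface over $F$ with $\Alb(X)(F)\neq\emptyset$,}\\
\textup{of good reduction at all height $1$ primes $\p\notin S$}
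\end{array}
\right.\right\}/F\textup{-isom}.
\]
There is a constant $C$, depending only on $R$, such that the following hold for all $S$.
\begin{enumerate}
\item For every $F$-scheme $D$, at most $C^{\#S+1}$ members of $\Shaf(S)$ have $D(X)\simeq D$.
\item At most $C^{\#S+1}$ members of $\Shaf(S)$ have type different from $\Z/2$ and $\Z/3$.
\item The set $\Shaf(S)$ is finite. If $R=\Z$, it has $O(N^{0.62})$ elements, where $N=\prod_{p\in S}p$.
\end{enumerate}
\end{theorem}

The bounds (1) and (2) are optimal up to the value of $C$ (Remark \ref{rem:optimal}).
Their proof is a reduction to the unit equation. This method goes back to Shafarevich, and \cite{BEG} obtains bounds of the same shape for binary forms attached to given fields.

The second part (Section \ref{sec:neron}) concerns N\'eron models.
These exist for abelian varieties and their torsors (\cite{BLR}), and for smooth proper curves of positive genus (\cite{LT}).
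For a bielliptic surface over a strictly Henselian field of residue characteristic different from $2$ and $3$, Takamatsu proved \emph{potential} existence: there is a finite separable extension all of whose finite extensions carry a N\'eron model (\cite[Theorem 1.3]{Tak}).
Over the given field, he obtained a N\'eron model under good reduction assumptions on the surface or on the group scheme $H$ (\cite[Proposition 3.5, Theorems 3.6 and 3.7]{Tak}).
We remove the field extension, the Henselian hypothesis and the restriction on the dimension.

A hyperelliptic variety is geometrically a quotient $Y/G$, where $Y$ is an abelian variety and the \emph{holonomy group} $G$ is a finite group acting freely and containing no non-trivial translation.
For a bielliptic surface, $G$ is cyclic of order $2$, $3$, $4$ or $6$.

\begin{theorem}[see Theorem \ref{thm:global}]\label{thm:tame}
Let $T$ be a Dedekind scheme and $X$ a hyperelliptic variety over its function field.
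If the order of the holonomy group is invertible on $T$, then $X$ has a N\'eron model over $T$.
In particular, every bielliptic surface over a discrete valuation field of residue characteristic different from $2$ and $3$ has a N\'eron model.
\end{theorem}

In the remaining characteristics, we settle the question of potential existence.
Call $X$ \emph{residually free} if $G$ acts freely on the N\'eron model of $Y$ over every extension of the base field.
This can be tested on finitely many torsion points (Lemma \ref{lem:test}).

\begin{theorem}\label{thm:dichotomy}
Let $X$ be a hyperelliptic variety over an arbitrary discrete valuation field $K$.
\begin{enumerate}
\item If $X$ is residually free, then $X_L$ has a quasi-projective N\'eron model for every extension $L/K$ of discrete valuation fields, including $L=K$.
\item Otherwise, there is a finite extension $L/K$ such that $X_{L'}$ has no N\'eron model for any extension $L'/L$ of discrete valuation fields.
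\end{enumerate}
\end{theorem}

\begin{remark}
Case (2) occurs for every finite group $G$ and every residue characteristic dividing $\#G$ (Proposition \ref{prop:sharp}). Thus the restriction on the characteristic in Theorem \ref{thm:tame} is sharp.
For bielliptic surfaces we make the condition explicit (Proposition \ref{prop:biell}), and we give a surface over $\Q$ that has a N\'eron model over the ring of integers of no number field (Example \ref{ex}).
We then determine all surfaces of Kodaira dimension $0$ that potentially have a N\'eron model (Corollary \ref{cor:kod}).
In case (2), we do not determine in general which of the fields not containing $L$ carry a N\'eron model.
\end{remark}

To prove (1), we embed $X$ in the Weil restriction of a quotient of a N\'eron model. \'Etale locally on this Weil restriction, $X$ becomes a union of translates of abelian subvarieties, and we descend their N\'eron models.
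Weil restriction was used by Edixhoven \cite{Edi} for N\'eron models of abelian varieties, and by Hartmann \cite{Har} for weak N\'eron models. The use of purity to extend maps into a quotient comes from \cite[Lemma 3.3]{Tak}.
To prove (2), we use the algebraic form of the expanding maps of Epstein and Shub \cite{ES} to show that the N\'eron model of $Y$ would be \'etale over that of $X$.

\subsection*{Notations and Terminologies}
\begin{itemize}
\item For a discrete valuation field $K$, we write $\so_K$ for the valuation ring and $K^{\sh}$ for the fraction field of a strict Henselization. An extension $L/K$ of discrete valuation fields satisfies $\so_L\cap K=\so_K$, and need not be algebraic.
\item Dedekind schemes are connected. A N\'eron model of $X$ over a Dedekind scheme $T$ with function field $K$ is a smooth separated model $\cX$ of finite type such that $\cX(Z)=X(Z_K)$ for every smooth $T$-scheme $Z$. Its closed fibers may be empty.
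\item Good reduction means the existence of a smooth proper model, which may be an algebraic space. We write $\Alb(X)$ for the Albanese torsor.
\item Purity means the Zariski--Nagata theorem: a finite surjective morphism from a normal integral scheme to a regular scheme is \'etale if it is \'etale in codimension $\le1$.
\end{itemize}

\section{Counting bielliptic surfaces with good reduction}\label{sec:shaf}

In this section we prove Theorem \ref{thm:shaf}.
After shrinking $\Spec R$ once and for all, we may assume that $R$ is smooth over $\Z[1/6]$.
Put $s=\#S$ and $U=\Spec R\setminus\bigcup_{\p\in S}V(\p)$.
By purity, $\Pi:=\pi_1(U)$ classifies the \'etale $F$-algebras unramified at the codimension $1$ points of $U$.
Let $\Pi_0\subset\Pi$ be the subgroup fixing a primitive cube root of unity $\zeta_3$.
We use the Hermite--Minkowski theorem in the following form: a connected smooth scheme of finite type over $\Z$ has only finitely many \'etale coverings of each degree (\cite{HH}).

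We say that there are \emph{few} objects of some kind if their number is at most $C^{s+1}$, with $C$ depending only on $R$.

\begin{lemma}\label{lem:few}
\leavevmode
\begin{enumerate}
\item Fix a finite group $\Gamma$ of order $2^a3^b$. There are few continuous homomorphisms $\Pi\to\Gamma$ under which $\Pi_0$ has nilpotent image. Here the constant may depend on $\Gamma$.
\item Let $F'/F$ have degree at most $48$, and let $U'$ be the normalization of $U$ in $F'$. There are few $t\in F'$ with $t,1-t\in\so(U')^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\ell=2,3$, take the valuations of Kummer classes at the primes of $R[\zeta_3]$ above $S$. This gives an exact sequence
\[
0\to H^1(\Spec R[\zeta_3],\Z/\ell)\to H^1(\Pi_0,\Z/\ell)\to(\Z/\ell)^{2s},
\]
whose first term is finite.
Hence the maximal pro-$\ell$ quotient of $\Pi_0$ has $O(s+1)$ generators, and there are few possible restrictions to $\Pi_0$.
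Since $[\Pi:\Pi_0]\le2$, each has at most $\#\Gamma$ extensions.

(2) By \cite{BS}, the equation $x+y=1$ has at most $2^{8r+8}$ solutions in a subgroup of $(\mathbb{C}^\times)^2$ of rank $r$.
So it is enough to show that $\so(U')^\times$ has rank $O(s+1)$.
Fix a normal projective compactification of $\Spec R_\Q$.
Its normalization in $F'$ has $O(s+1)$ prime divisors outside $U'_\Q$.
A unit of valuation zero along all of them lies in the algebraic closure $F'_c$ of $\Q$ in $F'$, which is a number field of bounded degree.
Such a unit and its inverse are integral over $\so(U)\cap F_c$, where $F_c=F\cap F'_c$.
All but $s+O(1)$ primes of $F_c$ lie under a codimension $1$ point of $U$, and elements of $\so(U)\cap F_c$ are integral at those primes.
Dirichlet's unit theorem now gives the bound.
\end{proof}

Next, we describe the members of $\Shaf(S)$.
We use the following criterion \cite[Proposition 2.12]{Tak}. In residue characteristic different from $2$ and $3$, a bielliptic surface with a rational point $x$ has good reduction if and only if its Albanese variety and its Albanese fiber through $x$ do.

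\begin{lemma}\label{lem:structure}
Every $X\in\Shaf(S)$ is of the form $(A\times B)/H$, where $A$ is an elliptic curve over $F$, and $H\subset A[12]$ is a subgroup scheme acting faithfully on a genus $1$ curve $B$.
The scheme $D(X)$ is the branch locus of $B\to P:=B/H$.
For each codimension $1$ point $\p$ of $U$, the following hold over the strict Henselization $F^{\sh}$ at $\p$.
\begin{enumerate}
\item The curve $B$ has a rational point, and $A$ and $B$ have good reduction.
\item The ramification points of $B\to P$ are rational. The curve $P$ has a model $\mathbb{P}^1_{\so_{F^{\sh}}}$ in which the points of $D(X)$ have distinct reductions.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=\Aut^0_{X/F}$, let $H$ be the kernel of its action on $\Alb(X)$, and let $B$ be the fiber over a rational point of $\Alb(X)$.
Over $\overline F$, these are the data in the classical description of $X$. Indeed, the first factor in that description acts faithfully on $X$, and $h^0(T_X)=1$.
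Hence the action map $(A\times B)/H\to X$ is an isomorphism. The multiple fibers of $X\to P$ lie over the branch points.

Now work over $F^{\sh}$.
By good reduction, $X$ has a rational point $x$. By the criterion above, $A$ and the Albanese fiber $B_x$ through $x$ have good reduction.
Since $\#H$ is invertible, $A(F^{\sh})\to(A/H)(F^{\sh})$ is surjective. So an element of $A(F^{\sh})$ carries $B_x$ onto $B$, which proves (1).

Choose an origin of $B$, and let $\mathcal{B}$ be its smooth proper model. The group $H$ is constant and acts on $\mathcal{B}$.
If $h\in H$ is not a translation of $B$, then $h(b)=\zeta b+c$, where $1-\zeta$ is an isogeny whose kernel is killed by $6$.
This isogeny is finite \'etale on $\mathcal{B}$, so the fixed points of $h$ are rational.
Let $b$ and $b'$ be fixed by two such elements $h$ and $h'$, with linear parts $\zeta$ and $\zeta'$.
As $H$ is commutative, $h'(b)$ is fixed by $h$. Thus $(1-\zeta)(1-\zeta')(b-b')=0$, and $36(b-b')=0$.
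Distinct ramification points therefore have distinct reductions.
Finally, $\mathcal{B}/H$ is a smooth proper model of $P$ whose formation commutes with base change, because $\#H$ is invertible. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shaf}]
We count the data of Lemma \ref{lem:structure} one after another.
Recall that every geometric isomorphism between elliptic curves with good reduction over $F^{\sh}$ is defined over $F^{\sh}$, since it is determined by its effect on the $3$-torsion.

First, we count the pairs $(A,H)$.
The action on $H^0(B,\Omega^1_B)$ gives a surjection of group schemes $H\to\mu_m$ with $m\in\{2,3,4,6\}$. By the list of types, every prime $\ell$ dividing $\#H$ divides $m$.
For such a prime, $\mu_\ell$ is a composition factor of $A[\ell]$. By the Weil pairing, the other factor is $\Z/\ell$. Hence
\begin{equation}\label{eq:unip}
\text{$\Pi_0$ acts on $A[\ell^\infty]$ through a pro-$\ell$ group for every prime $\ell\mid\#H$.}
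\end{equation}
Fix one such $\ell$. By Lemma \ref{lem:few}(1), there are few possible fields $F'=F(A[\ell])$.

If $\ell=2$, a Legendre parameter $t\in F'$ of $A$ satisfies $t,1-t\in\so(U')^\times$.
If $\ell=3$, then $A_{F'}$ has a Hesse form $x^3+y^3+z^3=3\mu xyz$, and
\[
j(A)=27\mu^3(\mu^3+8)^3/(\mu^3-1)^3 .
\]
Since $j(A)\in\so(U)$, the element $\mu$ is integral and $\mu^3-1$ is a unit. So $t=(\mu-1)/(\zeta_3-1)$ again satisfies $t,1-t\in\so(U')^\times$.
In both cases, Lemma \ref{lem:few}(2) leaves few values of $j(A)$.

Two of our curves with the same $j$-invariant differ by a class in $H^1(\Pi,\mu_r)$, with $r\in\{2,4,6\}$.
Viewing cocycles as homomorphisms to $\mu_r\rtimes\Aut(\mu_r)$, we see from Lemma \ref{lem:few}(1) that there are few classes.
As $H\subset A[12]$, there are few pairs $(A,H)$.

Second, fix $D$ and count the embeddings $D\hookrightarrow P$ up to isomorphism.
Number the geometric points of $D$.
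An isomorphism over $\overline F$ between two such embeddings is unique if it exists, and so it descends to $F$.
If $\deg D=3$, there is therefore only one embedding.
If $\deg D=4$, the embedding is determined by the cross-ratio $t$, which lies in the splitting field $F'$ of $D$.
By Lemma \ref{lem:structure}(2), both $t$ and $1-t$ are units on $U'$. Hence there are few embeddings.

Third, fix $H$ and $D\hookrightarrow P$, and count the $H$-coverings $B\to P$.
Over $\overline F$, there are at most $(\#H)^4$ of them.
Two coverings $B$ and $B'$ in the same geometric class differ by the $H$-torsor of isomorphisms between them.
Such an isomorphism preserves the ramification points, which are rational over each $F^{\sh}$. It is therefore defined over $F^{\sh}$.
So the torsor lies in $H^1(\Pi,H)$, and this group has few elements by \eqref{eq:unip} and Lemma \ref{lem:few}(1).
This proves (1).

By Lemma \ref{lem:structure}(2), $D(X)$ is given by a homomorphism from $\Pi$ to $\mathfrak{S}_3$ or $\mathfrak{S}_4$.
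For (2), it is enough to see that $\Pi_0$ has nilpotent image in the five cases concerned.
For the types $\Z/4$, $\Z/4\times\Z/2$ and $\Z/6$, the multiplicities are $(2,4,4)$ or $(2,3,6)$, so the image has order at most $2$.
For the type $(\Z/2)^2$, the inertia subgroups of $H$ divide the four branch points into two pairs, so the image is a $2$-group.
For the type $(\Z/3)^2$, the three branch points have distinct inertia subgroups, so the image is a $3$-group by \eqref{eq:unip}.

The finiteness in (3) follows from (1) and the Hermite--Minkowski theorem.
For the last assertion we may take $R=\Z[1/6]$. Since $C^{s+1}\ll_\varepsilon N^\varepsilon$, it remains to count homomorphisms $\Pi\to\mathfrak{S}_4$. We lift along $\mathfrak{S}_4\to\mathfrak{S}_3\to\mathfrak{S}_2$.

There are few homomorphisms to $\mathfrak{S}_2$. Fix one, and let $k_2$ be the field it cuts out.
By class field theory, it has $O_\varepsilon(N^\varepsilon\#\Cl(k_2)[3])$ lifts to $\mathfrak{S}_3$.
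Fix a lift, with cubic algebra $k_3$.
The kernel of $\mathfrak{S}_4\to\mathfrak{S}_3$ is a direct summand of the permutation module $\mathbb{F}_2^3$. By Shapiro's lemma and class field theory, there are $O_\varepsilon(N^\varepsilon\#\Cl(k_3)[2])$ further lifts.

Put $d=|\disc k_2|\ll N$. Inspecting tame inertia gives $|\disc k_3|\ll N^2/d$.
We have $\#\Cl(k_2)[3]\ll_\varepsilon d^{1/3+\varepsilon}$ by \cite{EV}. We also have $\#\Cl(k_3)[2]\ll|\disc k_3|^{0.2785}$, by \cite{BST} if $k_3$ is a field and by genus theory otherwise.
The total is thus $O_\varepsilon(N^{1/3+0.2785+\varepsilon})$, which is $O(N^{0.62})$.
\end{proof}

\begin{remark}\label{rem:optimal}
The curve
\[
E\colon y^2+xy=x^3+4x^2+x
\]
over $\Q$ has discriminant $225$, rational $2$-torsion and no complex multiplication.
Let $(\Z/2)^2$ act on $E$ through $-1$ and a translation of order $2$. Let it act on each quadratic twist $E^{(a)}$ by translations.
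Suppose that $S\supset\{2,3,5\}$, and let $a$ run through the $S$-units modulo squares.
The $2^{s+1}$ surfaces $(E^{(a)}\times E)/(\Z/2)^2$ lie in $\Shaf(S)$ and have the same scheme $D$. Their Albanese varieties $E^{(a)}$ are pairwise non-isomorphic.
Hence exponential growth does occur in (1) and (2).
\end{remark}

\section{On the N\'eron model of a hyperelliptic variety}\label{sec:neron}

We begin with the definitions.

\begin{definition}
A smooth projective geometrically connected variety $X$ over a field $K$ is \emph{hyperelliptic} if $X_{\overline K}$ has a finite \'etale covering by an abelian variety.
A \emph{presentation} of $X$ over an extension $L/K$ is a $G$-torsor $q\colon Y\to X_L$, where $Y$ is an abelian variety over $L$ and $G$ is a finite constant group in which no element $g\ne1$ acts on $Y$ by a translation.
\end{definition}

\begin{lemma}\label{lem:presentation}
A hyperelliptic variety has a presentation over a finite separable extension.
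Two presentations over the same field become isomorphic, as coverings of $X$, over a finite extension.
\end{lemma}

\begin{proof}
Finite \'etale coverings descend from $\overline K$ to $K^{\sep}$.
By the Serre--Lang theorem, a connected finite \'etale covering of an abelian variety over a separably closed field is an isogeny for a suitable origin.
So $X_{K^{\sep}}$ has a Galois covering by an abelian variety. Dividing by the normal subgroup of translations gives a presentation.

Over a separably closed field, two presentations are dominated by one connected Galois covering, which is again an abelian variety. Each of them is its quotient by the subgroup of all translations in the Galois group.
\end{proof}

We call $G$ the \emph{holonomy group}, and we put $n=\#G$.
Write $g(y)=\rho(g)y+g(0)$, with $\rho(g)$ a group automorphism of $Y$. The representation $\rho$ is faithful.
The morphism $\lambda\colon Y\to Y$ given by $\lambda(y)=\sum_{g\in G}\rho(g)^{-1}(g(y))$ satisfies
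\begin{equation}\label{eq:lambda}
\lambda(y)=ny+\lambda(0),\qquad \lambda(g(y))=\rho(g)\lambda(y).
\end{equation}

We recall some facts on the N\'eron model $\cY$ of an abelian variety $Y$ over a discrete valuation field $L$ (\cite[Sections 6.4, 7.1, 7.3 and 7.4]{BLR}).
\begin{itemize}
\item[(N1)] The model $\cY$ is quasi-projective, and the same holds over a semi-local Dedekind domain. The N\'eron model of an abelian subvariety of $Y$ is obtained from its closure in $\cY$ by finitely many dilatations. In particular, it is affine over $\cY$.
\item[(N2)] For an extension $L'/L$, there is a canonical morphism from $\cY_{\so_{L'}}$ to the N\'eron model of $Y_{L'}$. It is equivariant for all automorphisms of the variety $Y$. It is an open immersion if $Y$ has semi-abelian reduction, which is the case after a finite separable extension.
\item[(N3)] Suppose that $Y$ has semi-abelian reduction. Then isogenies with source $Y$ extend to flat quasi-finite morphisms of N\'eron models. By Poincar\'e reducibility, a non-zero endomorphism of $Y$ is non-zero on the identity component of the special fiber.
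\end{itemize}

From now on, unless stated otherwise, $K$ is a discrete valuation field with residue field $k$ of characteristic $p\ge0$, and $X$ is a hyperelliptic variety over $K$.

\begin{definition}
We say that $X$ is \emph{residually free} if, for every extension $L/K$ of discrete valuation fields and every presentation $(Y,G)$ over $L$, the group $G$ acts freely on the N\'eron model of $Y$.
\end{definition}

Here an action is free if no $g\neq1$ fixes a geometric point.
By (N2), fixed points persist under field extension.
Moreover, a finite extension of $K$ and an arbitrary extension of $K$ have a common extension as discrete valuation fields.
By Lemma \ref{lem:presentation}, it is therefore enough to test the base changes of one presentation defined over a finite extension.
The next lemma reduces the test further, to a finite computation.

Call a presentation over $L$ \emph{saturated} if $Y$ has semi-abelian reduction, $g(0)\in Y[n]$ for all $g\in G$, and $Y[n^2](\overline L)=Y[n^2](L)$.
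By \eqref{eq:lambda}, the second condition holds once the origin is moved to a point of $\lambda^{-1}(0)$.
So a saturated presentation exists over a finite extension of $K$.

\begin{lemma}\label{lem:test}
Let $(Y,G)$ be a saturated presentation over a finite extension $L/K$.
Then $X$ is residually free if and only if $g(t)$ and $t$ have distinct reductions for all $g\ne1$ and all $t\in Y[n^2](L)$.
In particular, $X$ is residually free if $n\in\so_K^\times$.
\end{lemma}

\begin{proof}
The condition is clearly necessary.
Conversely, suppose that some $g\neq1$ fixes a geometric point of the N\'eron model $\cY'$ of $Y_{L'}$, for an extension $L'/L$.
After enlarging $L'$, we may assume that this point is the reduction $\bar y$ of a point $y=nw$ with $w\in Y(L')$.

Put $\nu=\sum_{i=0}^{n-1}\rho(g)^i$ and $\bar z=\bar y-\nu\bar w$.
Since $\rho(g)\nu=\nu$, the point $\bar z$ is also fixed by $g$. Moreover,
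\[
n\bar z=n\bar y-\nu\bar y=\sum_{i=0}^{n-1}\bigl(g^i(\bar y)-\rho(g)^i\bar y\bigr)=\sum_{i=0}^{n-1}\overline{g^i(0)},
\]
so $n^2\bar z=0$.
By (N3), $\cY'[n^2]$ is flat, so it is the closure of its generic fiber.
Hence $\bar z$ is the reduction of some $t\in Y[n^2](L)$.
By (N2), the points $g(t)$ and $t$ have the same reduction already over $L$.

If $n$ is invertible, reduction is injective on the $G$-stable set $Y[n^2](L)$, on which $G$ acts freely. This gives the last assertion.
\end{proof}

We now turn to the existence of N\'eron models. Let $n'$ be the largest divisor of $n$ that is invertible in $\so_K$.

\begin{lemma}\label{lem:tame}
Suppose that $X$ is residually free. Let $q\colon Y\to X_L$ be a presentation over an extension $L/K$, such that $Y$ has semi-abelian reduction.
Then, for every $x\in X(L)$ and every uniformizer $\varpi$ of $L$, the torsor $q^{-1}(x)$ becomes unramified over $L(\varpi^{1/n'})$.
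\end{lemma}

\begin{proof}
We may assume that $L$ is complete with separably closed residue field.
Take a geometric point $y$ over $x$. Then $M=L(y)$ is Galois over $L$, of degree dividing $n$.
It is enough to show that $M/L$ is tame, for then $M\subset L(\varpi^{1/n'})$.
Let $\sigma$ belong to the wild inertia group, so that $\sigma(a)/a$ reduces to $1$ for every $a\in M^\times$.

Let $\cY^0$ be the identity component of the N\'eron model of $Y$, and let $r$ be its toric rank.
By Raynaud's uniformization (\cite[Section 1]{BL}), $Y(M)$ is generated by $\cY^0(\so_M)$ and the image of a Galois equivariant homomorphism $(M^\times)^r\to Y(M)$.
On $(\so_M^\times)^r$, this map is induced by a homomorphism between the $\varpi$-adic completions of $\mathbb{G}_m^r$ and $\cY^0$.
For a generator $z$ of either kind, $\sigma(z)-z$ lies in the kernel of the reduction map on $\cY^0(\so_M)$. So the same is true of $\sigma(y)-y$.

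We have $\sigma(y)=g(y)$ for some $g\in G$. Thus $g$ fixes the reduction of $y$ in the N\'eron model of $Y_M$.
Residual freeness gives $g=1$, and hence $\sigma=1$.
\end{proof}

Let $\cW$ be a separated $\so_K$-scheme of finite type, and let $V\subset\cW_K$ be a closed subscheme.
A \emph{hull} of $V$ in $\cW$ is an affine morphism $\mathcal{V}\to\cW$ with the following two properties.
\begin{itemize}
\item The scheme $\mathcal{V}$ is smooth over $\so_K$, and $\mathcal{V}_K$ maps isomorphically onto $V$.
\item If $Z$ is smooth over $\so_K$, every morphism $Z\to\cW$ whose generic fiber factors through $V$ lifts to $\mathcal{V}$.
\end{itemize}
The lift is unique by separatedness. So a hull is unique up to unique isomorphism over $\cW$.

\begin{lemma}\label{lem:hull}
Let $\cW'\to\cW$ be a surjective separated \'etale morphism of finite type.
If the inverse image of $V$ has a hull in $\cW'$, then $V$ has a hull in $\cW$.
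\end{lemma}

\begin{proof}
By the universal property, the pullback of a hull along an \'etale morphism is a hull.
Hence the two pullbacks of the given hull $\mathcal{V}'$ to $\cW'\times_{\cW}\cW'$ are uniquely isomorphic, and the cocycle condition holds by uniqueness.
Descent is effective for affine morphisms, so $\mathcal{V}'$ descends to an affine morphism $\mathcal{V}\to\cW$.
The first property can be checked after pullback to $\cW'$.
For $Z\to\cW$ as in the second property, we get a lift $Z\times_{\cW}\cW'\to\mathcal{V}'$. By uniqueness, it descends to a lift $Z\to\mathcal{V}$.
\end{proof}

\begin{prop}\label{prop:exist}
If $X$ is residually free, then it has a quasi-projective N\'eron model over $\so_K$.
\end{prop}

\begin{proof}
Choose a presentation $q\colon Y\to X_{L_0}$ over a finite separable extension $L_0/K$. Let $R_0$ be the integral closure of $\so_K$ in $L_0$. We may assume that $Y$ has semi-abelian reduction at all maximal ideals of $R_0$.
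Let $\varpi\in R_0$ be a uniformizer at all of them.
Put $L=L_0(\varpi^{1/n'})$, and let $R'$ be the integral closure of $\so_K$ in $L$.
Since $L/K$ is separable, $R'$ is finite and flat over $\so_K$.

Let $\cY$ be the N\'eron model of $Y_L$ over $R'$.
The group $G$ acts freely on it. So $\cQ=\cY/G$ is a smooth quasi-projective model of $X_L$, and $\cY\to\cQ$ is finite \'etale.
The proof has three steps.

\emph{Step 1. Let $Z$ be smooth over $\so_K$. Then every $u\colon Z_K\to X$ induces a morphism $Z_{R'}\to\cQ$ extending $u_L$.}

Pull back $q$ to a $G$-torsor over $Z_{L_0}$.
At each generic point of a closed fiber of $Z_{R_0}$, the local ring is a discrete valuation ring with uniformizer $\varpi$.
Apply Lemma \ref{lem:tame} to its fraction field. It follows that the induced torsor over $Z_L$ is unramified at all codimension $1$ points of the regular scheme $Z_{R'}$.
By purity, it extends to a $G$-torsor $\widetilde Z\to Z_{R'}$.
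As $\widetilde Z$ is smooth over $R'$, the equivariant map $\widetilde Z_L\to Y_L$ extends to an equivariant map $\widetilde Z\to\cY$.
Dividing by $G$ gives the required morphism.

\emph{Step 2. Reduction to the existence of a hull.}

Put
\[
\cP=\Res_{R'/\so_K}\cY,\qquad \cW=\Res_{R'/\so_K}\cQ .
\]
These schemes are smooth and quasi-projective over $\so_K$ (\cite[Section 7.6]{BLR}, \cite[Proposition A.5.8]{CGP}).
By adjunction, $\cP$ is the N\'eron model of the abelian variety $\Res_{L/K}Y_L$.
The morphism $\cP\to\cW$ is \'etale by the infinitesimal criterion.
It is surjective, because finite \'etale coverings split over finite algebras over an algebraically closed field.

The unit of adjunction embeds $X$ as a closed subscheme of $\cW_K$.
By Step 1, every $u\colon Z_K\to X$ as above extends to a morphism $Z\to\cW$.
Hence a hull of $X$ in $\cW$ has the N\'eron mapping property. Being affine and of finite type over $\cW$, it is also quasi-projective.
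So it is enough to construct a hull.

\emph{Step 3. Construction of the hull.}

Let $\widetilde X\subset\cP_K$ be the inverse image of $X$. It is proper and \'etale over $X$.
The counit $\cP_L\to Y_L$ restricts to an $X_L$-morphism $\widetilde X_L\to Y_L$, which is therefore finite \'etale.
By the Serre--Lang theorem, each geometric connected component of $\widetilde X$ is isomorphic to an abelian variety. So it is a translate of an abelian subvariety of $\cP_{\overline K}$.

Choose $K_1\subset K^{\sh}$, with $\so_{K_1}$ \'etale over $\so_K$, such that each connected component $V$ of $\widetilde X_{K_1}$ has either a $K_1$-point or no $K^{\sh}$-point.
The scheme $\cP_1=\cP_{\so_{K_1}}$ is again a N\'eron model.
An $\so_{K_1}$-scheme is smooth over $\so_{K_1}$ if and only if it is smooth over $\so_K$.
We claim that each $V$ has a hull in $\cP_1$.

Suppose that $V$ has a $K_1$-point. Translation by this point extends to an automorphism of $\cP_1$, so we may assume that $V$ is an abelian subvariety. Its N\'eron model is then a hull by (N1).

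Suppose that $V$ has no $K^{\sh}$-point. By Hensel's lemma, a smooth $\so_{K_1}$-scheme whose generic fiber maps to $V$ has empty special fiber. So the affine morphism $V\to\cP_1$ is itself a hull.

A connected smooth $\so_K$-scheme has connected generic fiber. Hence the disjoint union of these hulls is a hull of $\widetilde X_{K_1}$.
Lemma \ref{lem:hull}, applied to $\cP_1\to\cW$, completes the proof.
\end{proof}

\begin{theorem}\label{thm:global}
Let $T$ be a Dedekind scheme and $X$ a hyperelliptic variety over its function field.
Suppose that $X$ is residually free at each closed point of $T$ where $n$ is not invertible.
Then $X$ has a N\'eron model over $T$.
\end{theorem}

\begin{proof}
Spread out $X$ and a presentation. Over a dense open subscheme $T^\circ\subset T$, we get a smooth projective model $\cX^\circ$ whose geometric fibers are hyperelliptic.
These fibers contain no rational curve, since a map from $\mathbb{P}^1$ lifts to an abelian covering.
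By \cite[Proposition 6.2]{GLL}, a rational section of a proper scheme over a regular integral base extends to a section, provided that no geometric fiber contains a rational curve.
Applying this to $\cX^\circ\times_{T^\circ}Z\to Z$, for $Z$ smooth over $T^\circ$, shows that $\cX^\circ$ is a N\'eron model.

At the finitely many points of $T\setminus T^\circ$, local N\'eron models exist by Lemma \ref{lem:test} and Proposition \ref{prop:exist}.
They glue with $\cX^\circ$ to a N\'eron model over $T$ (\cite[Proposition 1.4/1]{BLR}).
\end{proof}

Next, we prove the converse of Proposition \ref{prop:exist}.

\begin{prop}\label{prop:nonexist}
Let $q\colon Y\to X$ be a presentation over $K$, and suppose that $Y$ has semi-abelian reduction.
If $X$ has a N\'eron model $\cX$, then $G$ acts freely on the N\'eron model $\cY$ of $Y$, and $\cY/G$ is an open subscheme of $\cX$.
\end{prop}

\begin{proof}
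The morphism $q$ extends to a $G$-invariant morphism $\phi\colon\cY\to\cX$.
Choose a positive integer $e$ that kills the component group of $\cY_{\bar k}$, and that is divisible by $p$ if $p>0$.
Then $d=1+en$ is greater than $1$ and is invertible in $\so_K$.
Define $f\colon Y\to Y$ by
\[
f(y)=y+e\lambda(y)=dy+e\lambda(0).
\]
By \eqref{eq:lambda}, $f$ commutes with $G$, so it induces a morphism $f_X\colon X\to X$.
Both maps extend to the N\'eron models, where $\phi f=f_X\phi$.
By the choice of $e$, the map $f$ sends each connected component of $\cY_{\bar k}$ onto itself.

Let $\cU\subset\cX$ be the union of $X$ and those connected components of $\cX_k$ that meet the image of $\phi$. It is open, and $f_X$ maps each of these components into itself.

\emph{Step 1. The morphism $f_X\colon\cU\to\cU$ is \'etale.}

Let $\omega\ne0$ be an invariant form of top degree on $Y$.
The group $G$ acts on it by a character, so $\omega^{\otimes n}$ descends to a generator $\theta$ of $\omega_X^{\otimes n}$. We have $f_X^*\theta=d^{\,n\dim X}\theta$.

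Let $V$ be a component of $\cU_k$.
After multiplying $\theta$ by a power of a uniformizer, we may assume that it generates $\omega_{\cX/\so_K}^{\otimes n}$ on the $f_X$-stable open subscheme $X\cup V$.
Since $d$ is a unit, so is the Jacobian of $f_X$ on $X\cup V$.

\emph{Step 2. The morphism $\phi$ is quasi-finite.}

Let $\Gamma$ be a smooth connected curve over $\bar k$. Let $\gamma\colon\Gamma\to\cY_{\bar k}$ be a morphism such that $\phi\gamma$ is constant, with value $x$. We must show that $\gamma$ is constant.

For $j\ge1$, form the fiber product
\[
\mathcal{Z}_j=\{(y,u)\in\cY\times_{\so_K}\cU\mid\phi(y)=f_X^j(u)\}.
\]
By Step 1, it is \'etale over $\cY$, and hence smooth over $\so_K$.
The map $(f^j,q)\colon Y\to(\mathcal{Z}_j)_K$ is a morphism of $G$-torsors over $X$, so it is an isomorphism.
By the N\'eron mapping property of $\cY$, its inverse extends to $\psi_j\colon\mathcal{Z}_j\to\cY$. The composite $f^j\psi_j$ is the first projection.

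Choose $y_j\in\cY(\bar k)$ with $f^j(y_j)\in\gamma(\Gamma)$, and put $x_j=\phi(y_j)$.
Then $f_X^j(x_j)=x$, so $(\gamma,x_j)$ maps $\Gamma$ to $\mathcal{Z}_j$.
The morphism $\gamma_j=\psi_j\circ(\gamma,x_j)$ satisfies $f^j\gamma_j=\gamma$.
Thus the class of $\gamma$ in the group
\[
\Mor_{\bar k}(\Gamma,\cY_{\bar k})/\cY(\bar k)
\]
is divisible by $d^j$ for every $j$.

Now $\cY_{\bar k}^0$ is an extension of an abelian variety $B$ by a torus $\mathbb{G}_m^r$.
So the group above is an extension of a subgroup of $\mathrm{Hom}(J,B)$ by $(\so(\Gamma)^\times/\bar k^\times)^r$, where $J$ is the Jacobian of the smooth completion of $\Gamma$.
It is therefore free of finite rank. Hence the class of $\gamma$ is zero, as required.

\emph{Step 3. Conclusion.}

The quotient $\cY/G$ is an integral separated scheme of finite type over $\so_K$.
By Step 2, the birational morphism $\cY/G\to\cX$ is quasi-finite.
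As $\cX$ is normal, it is an open immersion by Zariski's main theorem. In particular, $\cY/G$ is regular.

If $g\in G$ acts trivially on a component of $\cY_k$, then $\rho(g)$ acts trivially on $\cY^0_k$. By (N3), this forces $g=1$.
So all inertia groups at codimension $1$ points of $\cY$ are trivial, and $\cY\to\cY/G$ is \'etale by purity.
The fixed locus of any $g\ne1$ is then open in $\cY$. It does not meet the dense generic fiber, so it is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
Residual freeness is preserved by field extension, so (1) follows from Proposition \ref{prop:exist}.
If $X$ is not residually free, take a saturated presentation $(Y,G)$ over a finite extension $L$.
By Lemma \ref{lem:test} and (N2), the action of $G$ on the N\'eron model of $Y_{L'}$ is not free for any extension $L'/L$.
Proposition \ref{prop:nonexist} now gives (2).
\end{proof}

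We show that the second case occurs whenever Lemma \ref{lem:test} allows it.

\begin{prop}\label{prop:sharp}
Let $G$ be a finite group and $p$ a prime dividing $\#G$.
Over some finite extension of $\Q_p$, there is a hyperelliptic variety with holonomy group $G$ that has no N\'eron model over any extension.
\end{prop}

\begin{proof}
By \cite{AK}, every finite group is the holonomy group of a compact flat manifold.
Thus there are a faithful $G$-lattice $\Lambda$ and a cocycle $c\colon G\to\Lambda\otimes\mathbb{R}/\Z$ that define a free affine action on $\Lambda\otimes\mathbb{R}/\Z$.
Moving the origin as before, we may assume that $c$ takes values in $\Lambda\otimes\Q/\Z$.

Let $A$ be an elliptic curve over $\overline{\Q}_p$ with good supersingular reduction, and embed $\Q/\Z$ in $A(\overline{\Q}_p)$.
Then $c$ defines an action of $G$ on $Y=\Lambda\otimes A$.
Since $\Q/\Z$ is divisible, the embedding has a retraction. This gives an equivariant map $Y(\overline{\Q}_p)\to\Lambda\otimes\Q/\Z$, so the action on $Y$ is free.
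All these data are defined over a finite extension $K/\Q_p$ over which $Y$ has good reduction.

By \eqref{eq:lambda}, the subset $\lambda^{-1}(0)$ of $\cY(\bar k)$ is a $G$-stable coset of $\cY(\bar k)[n]$.
By supersingularity, its cardinality is prime to $p$. So an element of order $p$ has a fixed point in it.
Now apply Proposition \ref{prop:nonexist} to the base changes of $Y/G$.
\end{proof}

We return to bielliptic surfaces, now in any characteristic. As in \cite{Tak}, the Albanese fibration is required to be elliptic.
By \cite[Theorem 4]{BM}, we have $X_L\simeq(A\times B)/H$ over a finite extension $L/K$. Here $A$ and $B$ are elliptic curves, and $H\subset A$ is a finite subgroup scheme acting faithfully on $B$.
Let $H_0\subset H$ be the subgroup scheme acting on $B$ by translations.
Enlarge $L$ so that $A$ has semi-abelian reduction and $H(\overline L)=H(L)$.
Then $Y=(A\times B)/H_0$ and $G=H/H_0$ form a presentation, and $n\in\{2,3,4,6\}$.

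\begin{prop}\label{prop:biell}
The bielliptic surface $X$ is residually free if and only if every point of $H(L)$ that reduces to $0$ in the N\'eron model of $A$ belongs to $H_0$.
\end{prop}

\begin{proof}
Suppose that $h\in H(L)\setminus H_0(L)$ reduces to $0$.
Over a finite extension, $h$ has a fixed point $b\in B$. It then fixes the reduction of $(0,b)$, and hence the reduction of the image of $(0,b)$ in $Y$.

Conversely, suppose that the class of some $h\in H(L)\setminus H_0(L)$ has a fixed point on the N\'eron model of $Y_{L'}$, for an extension $L'/L$.
The projection $Y\to A/H_0$ is equivariant, and $h$ acts on $A/H_0$ by translation. So the image of $h$ in $A/H_0$ reduces to $0$. By (N2), this holds already over $L$.

Consider the inverse image of this section in the N\'eron model of $A$. It is flat over $\so_L$ by (N3), and it contains the origin of the special fiber.
The points of its generic fiber form the coset $h+H_0(L)$. So one of them reduces to $0$.
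\end{proof}

In particular, suppose that $p\mid n$ and that the Albanese variety has potentially good supersingular reduction. Then all $p$-power torsion points of $A$ reduce to $0$, so $X$ is not residually free.
This gives counterexamples to potential existence for each of the seven types and each prime $p\mid n$.

\begin{example}\label{ex}
Let $E/\Q$ be the curve of Remark \ref{rem:optimal}, which has good reduction at $2$.
For a point $t$ of order $2$, let $X_t$ be the quotient of $E\times E$ by the involution $(a,b)\mapsto(a+t,-b)$.

The point $t=(-1/4,1/8)$ reduces to the origin modulo $2$. By Proposition \ref{prop:nonexist}, $X_t$ has no N\'eron model over any discrete valuation ring dominating $\Z_{(2)}$.

The point $t=(0,0)$ does not reduce to the origin modulo $2$. By Proposition \ref{prop:biell} and Theorem \ref{thm:global}, $X_t$ has a N\'eron model over the ring of integers of every number field.
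\end{example}

\begin{cor}\label{cor:kod}
Let $X$ be a smooth projective geometrically connected surface of Kodaira dimension $0$ over a discrete valuation field $K$.
Then $X$ potentially has a N\'eron model if and only if $X_{\overline K}$ is an abelian surface or $X$ is a residually free bielliptic surface.
In these cases, $X$ has a N\'eron model over $\so_K$.
\end{cor}

\begin{proof}
The abelian and bielliptic cases follow from Theorem \ref{thm:dichotomy}.
In every other case, $X_{\overline K}$ contains a rational curve.
This is clear for non-minimal surfaces. For Enriques and quasi-bielliptic surfaces, take a component of a singular fiber of a genus $1$ fibration, other than a multiple of a smooth curve. For K3 surfaces, see \cite[Chapter 13]{Huy}.

So, over every sufficiently large extension $L$, there is a non-constant morphism $u\colon\mathbb{A}^1_L\to X_L$.
Suppose that $X_L$ has a N\'eron model, and let $\varpi$ be a uniformizer of $L$.
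Then each map $t\mapsto u(t/\varpi^j)$ extends to $\mathbb{A}^1_{\so_L}$.
Let $h$ be a regular function on an affine neighborhood of the section $u(0)$.
The Taylor series of $h(u(t/\varpi^j))$ lies in $\so_L[[t]]$ for every $j$, so $h\circ u$ is constant.
As $h$ is arbitrary, $u$ is constant, which is a contradiction.
\end{proof}

\begin{thebibliography}{BST+20}

\bibitem[AK57]{AK} L.~Auslander and M.~Kuranishi, \emph{On the holonomy group of locally Euclidean spaces}, Ann. of Math. (2) \textbf{65} (1957), 411--415.

\bibitem[BEG04]{BEG} A.~B\'erczes, J.-H.~Evertse and K.~Gy\H{o}ry, \emph{On the number of equivalence classes of binary forms of given degree and given discriminant}, Acta Arith. \textbf{113} (2004), 363--399.

\bibitem[BS96]{BS} F.~Beukers and H.~P.~Schlickewei, \emph{The equation $x+y=1$ in finitely generated groups}, Acta Arith. \textbf{78} (1996), 189--199.

\bibitem[BST+20]{BST} M.~Bhargava, A.~Shankar, T.~Taniguchi, F.~Thorne, J.~Tsimerman and Y.~Zhao, \emph{Bounds on $2$-torsion in class groups of number fields and integral points on elliptic curves}, J. Amer. Math. Soc. \textbf{33} (2020), 1087--1099.

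\bibitem[BM77]{BM} E.~Bombieri and D.~Mumford, \emph{Enriques' classification of surfaces in char.~$p$, II}, Complex analysis and algebraic geometry, Iwanami Shoten, 1977, 23--42.

\bibitem[BL91]{BL} S.~Bosch and W.~L\"utkebohmert, \emph{Degenerating abelian varieties}, Topology \textbf{30} (1991), 653--698.

\bibitem[BLR90]{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Ergeb. Math. Grenzgeb. (3), vol.~21, Springer, 1990.

\bibitem[CGP15]{CGP} B.~Conrad, O.~Gabber and G.~Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge University Press, 2015.

\bibitem[Edi92]{Edi} B.~Edixhoven, \emph{N\'eron models and tame ramification}, Compositio Math. \textbf{81} (1992), 291--306.

\bibitem[EV07]{EV} J.~S.~Ellenberg and A.~Venkatesh, \emph{Reflection principles and bounds for class group torsion}, Int. Math. Res. Not. (2007), Art. ID rnm002.

\bibitem[ES68]{ES} D.~Epstein and M.~Shub, \emph{Expanding endomorphisms of flat manifolds}, Topology \textbf{7} (1968), 139--141.

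\bibitem[FW92]{FW} G.~Faltings, G.~W\"ustholz et al., \emph{Rational points}, 3rd ed., Vieweg, 1992.

\bibitem[GLL15]{GLL} O.~Gabber, Q.~Liu and D.~Lorenzini, \emph{Hypersurfaces in projective schemes and a moving lemma}, Duke Math. J. \textbf{164} (2015), 1187--1270.

\bibitem[HH09]{HH} S.~Harada and T.~Hiranouchi, \emph{Smallness of fundamental groups for arithmetic schemes}, J. Number Theory \textbf{129} (2009), 2702--2712.

\bibitem[Har12]{Har} A.~Hartmann, \emph{On rational points of varieties over local fields having a model with tame quotient singularities}, arXiv:1212.5039.

\bibitem[Huy16]{Huy} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[LT16]{LT} Q.~Liu and J.~Tong, \emph{N\'eron models of algebraic curves}, Trans. Amer. Math. Soc. \textbf{368} (2016), 7019--7043.

\bibitem[Tak20]{Tak} T.~Takamatsu, \emph{Reduction of bielliptic surfaces}, arXiv:2001.06855.

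\end{thebibliography}

\end{document}
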